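\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.10in, right=1.10in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\dq}{\,\mathrm{d}\mathbf{q}}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\divx}{\operatorname{div}_{\mathbf{x}}}
\newcommand{\divq}{\operatorname{div}_{\mathbf{q}}}
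\newcommand{\nabx}{\nabla_{\mathbf{x}}}
\newcommand{\nabq}{\nabla_{\mathbf{q}}}
\newcommand{\Delx}{\Delta_{\mathbf{x}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tor}{\mathcal{T}^d}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Local well-posedness of the compressible FENE model]
{A short proof of local well-posedness for the compressible FENE dumbbell model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the compressible Navier--Stokes equations on the torus in dimension $d=2,3$, coupled to the Fokker--Planck equation for FENE dumbbells, with or without centre-of-mass diffusion. Breit and Mensah showed that data in $W^{s,2}$, with an integer $s>\frac d2+2$, generate a unique local strong solution. We give a short proof which rests on one estimate, for the difference of two solutions in $W^{s-1,2}$. This estimate gives uniqueness. Applied to a solution and its spatial translates, it also gives the a priori bound and the continuity in time in $W^{s,2}$. The proof covers every real $s>\frac d2+1$, and the existence time is independent of the centre-of-mass diffusion coefficient.
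\end{abstract}

\maketitle

\section{Introduction}

In the dumbbell description of a dilute polymer solution, each molecule is replaced by two beads and a spring. Warner's finitely extensible nonlinear elastic (FENE) spring \cite{Warner} has a maximal length $\sqrt b$, so its elongation $\bq$ lies in the open ball $B=B(\mathbf 0,\sqrt b)\subset\R^d$, $d\in\{2,3\}$. The spring force and the Maxwellian are
\[
\mathbf F(\bq)=\frac{b\,\bq}{b-|\bq|^2},\qquad
M(\bq)=c_b\,(b-|\bq|^2)^{b/2},\qquad b>2,
\]
with $c_b$ chosen so that $\int_BM\dq=1$. The solvent fills the torus $\tor=(\R/2\pi\mathbb Z)^d$. Its density $\varrho(t,\bx)$ and velocity $\bu(t,\bx)$, together with the distribution $\psi(t,\bx,\bq)$ of the dumbbells, obey
\begin{align}
\partial_t\varrho+\divx(\varrho\bu)&=0,\label{eq:mass}\\
\partial_t(\varrho\bu)+\divx(\varrho\bu\otimes\bu)+\nabx(a\varrho^\gamma)
&=\divx\mathbb S(\nabx\bu)+\divx\mathbb T(\psi)+\varrho\bff,\label{eq:mom}\\
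\partial_t\psi+\divx(\bu\psi)-\varepsilon\Delx\psi
&=\divq\Big(\kappa M\nabq\frac{\psi}{M}-(\nabx\bu)\bq\,\psi\Big),\label{eq:FP}
\end{align}
with zero flux through $\partial B$ and initial data $(\varrho_0,\bu_0,\psi_0)$. The viscous and elastic stresses are
\[
\mathbb S(\nabx\bu)=\mu^S\Big(\nabx\bu+\nabx^T\bu-\frac2d\divx\bu\,\mathbb I\Big)+\mu^B\divx\bu\,\mathbb I,
\qquad
\mathbb T(\psi)=\int_B\psi\,\mathbf F\otimes\bq\dq .
\]
Here $a>0$, $\gamma>1$, $\mu^S>0$, $\mu^B\ge0$, and $\bff$ is a given force. The constant $\kappa>0$ is written $A_{11}/(4\lambda)$ in \cite{BM}, and $\varepsilon\geq0$ is the coefficient of centre-of-mass diffusion.

For an incompressible solvent, the local theory of dumbbell models goes back to Renardy \cite{Renardy}. FENE springs were treated by Jourdain, Leli\`evre \& Le Bris \cite{JLL}, by Zhang \& Zhang \cite{ZZ} and, for all $b>0$, by Masmoudi \cite{Masmoudi}. For a compressible solvent and $\varepsilon>0$, global weak solutions were obtained by Barrett \& S\"uli \cite{BS} and by Feireisl, Lu \& S\"uli \cite{FLS}.

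The theorem we reprove is due to Breit \& Mensah \cite[Theorem 2.3]{BM}: for every $\varepsilon\ge0$ and every integer $s>\frac d2+2$, system \eqref{eq:mass}--\eqref{eq:FP} has a unique local solution in $W^{s,2}$. Their proof symmetrises the fluid equations and solves the fluid and kinetic problems by two separate approximation schemes. It derives an a priori estimate and a difference estimate for each problem. It then couples the two by a fixed point argument in two topologies, using a Hardy-type inequality from \cite{Masmoudi}. The closest later work we know is that of Luo, Luo \& Yin \cite{LLY1,LLY2}. They treat variants of the model on $\R^d$ with $\varepsilon=0$ and $s>\frac d2+1$, for data close to equilibrium, and construct local solutions by iteration.

Our argument runs as follows. In the unknowns $(\log\varrho,\bu,\psi/M)$ we estimate the difference of two solutions in $W^{s-1,2}$ (Theorem \ref{thm:diff}). No symmetrisation is needed, because viscosity absorbs the acoustic terms. No Hardy inequality is needed either, because for $b>2$ the elastic stress is controlled by the Cauchy--Schwarz inequality. Now the system is invariant under translations in $\bx$, and the $W^{s,2}$-norm is a limit of $W^{s-1,2}$-norms of difference quotients. Hence the difference estimate already contains the a priori estimate in $W^{s,2}$. Since it bounds the time derivative from both sides, it also contains the continuity of the solution in $W^{s,2}$ (Corollary \ref{cor:trans}). One Galerkin scheme for the coupled system completes the proof (Section \ref{sec:coupled}). There are no cut-offs and no iteration.

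The individual devices are classical. Comparison with translates is Nirenberg's method of difference quotients \cite{Nirenberg}, and it is also how $L^1$-contraction yields $BV$-bounds for conservation laws \cite{Kruzhkov,CT}. Deducing strong continuity from weak continuity and continuity of the norm is standard, see \cite[Chapter 2]{Majda}. The bound on the stress for $b>2$ is known, see \cite{Masmoudi} and \cite[Lemma 2.3]{LLY1}. The bound on $\psi$ by an exponential of $\int\|\bu\|_{W^{s+1,2}}^2\dt$ in Section \ref{sec:apriori} has the same form as \cite[Theorem 4.2]{BM}. Our contribution is to derive the whole theorem from the difference estimate.

\section{Preliminaries and main result}

\subsection{Notations}
We fix a real number $s>\frac d2+1$ and put
\[
m=s-1>\tfrac d2 .
\]
The constant $c_0$ and the constants implicit in $\lesssim$ depend only on $s$, $d$ and the physical parameters other than $\varepsilon$. A constant $c_K$ may depend on a number $K$ as well. We write $\partial_j=\partial/\partial x_j$, $\Lambda=(1-\Delx)^{1/2}$ and $\jb k=(1+|k|^2)^{1/2}$.

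\subsection{Function spaces}
Let $\sH=L^2(B;M\dq)$ and $\sV=\{g\in\sH:\nabq g\in\sH^d\}$, with their Hilbert norms. The spaces of \cite{BM} are $L^2_M(B)=M\sH$ and $H^1_M(B)=M\sV$. On $W^{r,2}(\tor;\sH)$ we use
\[
(v,w)_r=\int_{\tor}\int_B\Lambda^rv\cdot\Lambda^rw\,M\dq\dx,\qquad \|v\|_r^2=(v,v)_r .
\]
For functions of $\bx$ alone these are the usual scalar product and norm of $W^{r,2}=W^{r,2}(\tor)$. The same notation serves for vectors and matrices. We have $\|v\|_{r+1}^2=\|v\|_r^2+\|\nabx v\|_r^2$, and $(\cdot,\cdot)_r$ extends to a pairing with $|(v,w)_r|\le\|v\|_{r-1}\|w\|_{r+1}$.

Besides Sobolev's and Rellich's embeddings, we quote two textbook facts.
\begin{itemize}
\item[(F1)] If $r>\frac d2$ and $G\in C^\infty(\R)$, then $v\mapsto G(v)$ maps bounded subsets of $W^{r,2}$ to bounded subsets of $W^{r,2}$, see \cite[Section 3.1]{Taylor}.
\item[(F2)] Let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces. If $v\in L^2(0,T;V)$ and $\partial_tv\in L^2(0,T;V')$, then $v\in C([0,T];H)$, and $\|v\|_H^2$ is absolutely continuous with derivative $2\langle\partial_tv,v\rangle$, see \cite[Chapter III, Lemma 1.2]{Temam}.
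\end{itemize}
The next lemma collects standard product and commutator estimates (compare \cite{KP}).

\begin{lemma}\label{lem:prod}
For $\zeta=\zeta(\bx)$, $v=v(\bx,\bq)$ and $w\in W^{m+1,2}(\tor;\sH)$ we have
\begin{align}
\|\zeta v\|_m+\|\zeta\partial_jv\|_{m-1}&\lesssim\|\zeta\|_m\|v\|_m,\label{eq:prod}\\
\big|(\zeta\partial_jv,w)_m+(\zeta\Lambda^mv,\partial_j\Lambda^mw)_0\big|&\lesssim\|\zeta\|_{m+1}\|v\|_m\|w\|_m,\label{eq:parts}\\
|(\zeta\partial_jw,w)_m|&\lesssim\|\zeta\|_{m+1}\|w\|_m^2.\label{eq:transport}
\end{align}
\end{lemma}

\begin{proof}
By density and integration in $\bq$, it suffices to consider trigonometric polynomials in $\bx$. The $k$-th Fourier coefficient of each of $\Lambda^m(\zeta v)$, $\Lambda^{m-1}(\zeta\partial_jv)$ and $[\Lambda^m,\zeta]\partial_jv$ has the form $\sum_l\omega(k,l)\hat\zeta_{k-l}\hat v_l$. Put $N=\max\{\jb{k-l},\jb l\}$, so that $\jb k\le2N$. In the three cases, $|\omega(k,l)|$ is at most
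\[
\jb k^m\lesssim N^m,\qquad \jb k^{m-1}|l|\lesssim N^m,\qquad \big|\jb k^m-\jb l^m\big|\,|l|\lesssim|k-l|\,N^m .
\]
We have $N^m\le\jb{k-l}^m+\jb l^m$ and $\|\hat v\|_{\ell^1}\lesssim\|v\|_m$. Young's inequality $\ell^1*\ell^2\subset\ell^2$ therefore gives \eqref{eq:prod} and
\[
\|[\Lambda^m,\zeta]\partial_jv\|_0\lesssim\|\nabx\zeta\|_m\|v\|_m .
\]
Thus $(\zeta\partial_jv,w)_m$ equals $(\zeta\partial_j\Lambda^mv,\Lambda^mw)_0$ up to an error $O(\|\zeta\|_{m+1}\|v\|_m\|w\|_m)$. An integration by parts and $\|\partial_j\zeta\|_{L^\infty}\lesssim\|\zeta\|_{m+1}$ give \eqref{eq:parts}. For $v=w$ the main term equals $-\frac12(\partial_j\zeta\,\Lambda^mw,\Lambda^mw)_0$, which gives \eqref{eq:transport}.
\end{proof}

The proof of \eqref{eq:prod} also applies with $s$ in place of $m$. So $W^{m,2}$ and $W^{s,2}$ are Banach algebras, and by its power series the map $\theta\mapsto e^{\theta}$ is bounded and Lipschitz on bounded subsets of either space.

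\begin{lemma}\label{lem:weight}
We have $\|\mathbb T(Mg)\|_r\lesssim\|g\|_r$ for every $r$. Moreover, $C^1(\overline B)$ is dense in $\sV$.
\end{lemma}

\begin{proof}
Since $b>2$, the function $M|\mathbf F|^2\lesssim(b-|\bq|^2)^{b/2-2}$ is integrable on $B$. The first claim follows by applying the Cauchy--Schwarz inequality to $\Lambda^r\mathbb T(Mg)=\int_B\Lambda^rg\,\mathbf F\otimes\bq\,M\dq$.

For $g\in\sV$ and $0<\eta<1$ let $g_\eta(\bq)=g(\eta\bq)$. As $M$ is radially decreasing, this dilation has norm at most $\eta^{-d/2}$ on $\sH$. As $\eta\uparrow1$ it converges to the identity on $C_c(B)$, hence strongly on $\sH$. Applying this to $g$ and $\nabq g$ shows that $g_\eta\to g$ in $\sV$. Finally, $g_\eta$ belongs to the unweighted space $W^{1,2}(B)\hookrightarrow\sV$, in which $C^1(\overline B)$ is dense.
\end{proof}

\subsection{Main result}
We use the notion of solution from \cite[Definition 2.2]{BM}.

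\begin{definition}\label{def:sol}
A triple $(\varrho,\bu,\psi)$ is a \emph{solution} of \eqref{eq:mass}--\eqref{eq:FP} on $[0,T]$ with data $(\varrho_0,\bu_0,\psi_0,\bff)$ if
\begin{itemize}
\item[(a)] $\varrho\in C([0,T];W^{s,2})$ and $\varrho>0$;
\item[(b)] $\bu\in C([0,T];W^{s,2})\cap L^2(0,T;W^{s+1,2})$;
\item[(c)] $\psi\in C([0,T];W^{s,2}(\tor;L^2_M(B)))\cap L^2(0,T;W^{s,2}(\tor;H^1_M(B)))$;
\item[(d)] for all $t\in[0,T]$ and $\phi\in C^1(\overline B)$, the following identities hold in $W^{s-2,2}$:
\begin{align*}
\varrho(t)&=\varrho_0-\int_0^t\divx(\varrho\bu)\ds,\\
\varrho\bu(t)&=\varrho_0\bu_0+\int_0^t\Big[\divx\big(\mathbb S(\nabx\bu)+\mathbb T(\psi)-a\varrho^\gamma\mathbb I-\varrho\bu\otimes\bu\big)+\varrho\bff\Big]\ds,\\
\int_B\psi(t)\phi\dq&=\int_B\psi_0\phi\dq+\int_0^t\!\!\int_B\big[\varepsilon\Delx\psi-\divx(\bu\psi)\big]\phi\dq\ds\\
&\quad+\int_0^t\!\!\int_B\Big[(\nabx\bu)\bq\,\psi-\kappa M\nabq\frac\psi M\Big]\cdot\nabq\phi\dq\ds .
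\end{align*}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $s>\frac d2+1$ and $\varepsilon\ge0$. Let $\varrho_0,\bu_0\in W^{s,2}$ with $\varrho_0>0$, let $\psi_0\in W^{s,2}(\tor;L^2_M(B))$, and let $\bff\in C([0,T_0];W^{s-1,2})$. There is $T\in(0,T_0]$, independent of $\varepsilon$, such that \eqref{eq:mass}--\eqref{eq:FP} has exactly one solution on $[0,T]$ with these data.
\end{theorem}

\begin{remark}
If $s>\frac d2+2$, then $W^{s-2,2}\hookrightarrow C(\tor)$, and (d) says that the identities hold at every $(t,\bx)$, as required in \cite{BM}. So Theorem \ref{thm:main} contains \cite[Theorem 2.3]{BM}.
\end{remark}

We shall work with the unknowns
\[
\theta=\log\varrho,\qquad g=\psi/M,\qquad \bz=(\theta,\bu),\qquad Z=(\theta,\bu,g).
\]
With $\mathbb P=\mathbb T(Mg)-ae^{\gamma\theta}\mathbb I$, the fluid equations become
\begin{equation}\label{eq:fluid}
\partial_t\theta+\bu\cdot\nabx\theta+\divx\bu=0,\qquad
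\partial_t\bu+\bu\cdot\nabx\bu=e^{-\theta}\divx\big(\mathbb S(\nabx\bu)+\mathbb P\big)+\bff .
\end{equation}
Let $\cX^r$ be the space of triples $Z$ with $\|Z\|_r<\infty$. Let $\cV$ be the Hilbert space of those $Z\in\cX^s$ with $\|\nabq g\|_m<\infty$. We use the Gelfand triple $\cV\subset\cX^m\subset\cV'$. For $Z\in\cV$ and $\Phi=(\zeta,\bw,\phi)\in\cV$ we define
\begin{align*}
\langle\cF(Z),\Phi\rangle={}&-(\bu\cdot\nabx\theta+\divx\bu,\zeta)_m
+\big(e^{-\theta}\divx(\mathbb S(\nabx\bu)+\mathbb P)-\bu\cdot\nabx\bu,\bw\big)_m\\
&-(\divx(\bu g),\phi)_m-\varepsilon(\nabx g,\nabx\phi)_m+\big((\nabx\bu)\bq\,g-\kappa\nabq g,\nabq\phi\big)_m .
\end{align*}
By \eqref{eq:prod} and Lemma \ref{lem:weight}, the map $\cF:\cV\to\cV'$ is locally Lipschitz, and
\begin{equation}\label{eq:Fbound}
\|\cF(Z)\|_{\cV'}\le c_K\big(1+\varepsilon+\|\nabq g\|_m\big)\qquad\text{if }\|Z\|_s\le K .
\end{equation}

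Next, choose $\phi_1,\phi_2,\ldots\in C^1(\overline B)$ with dense span in $\sV$. For $n\in\mathbb N$, let $\cV_n$ consist of the triples $(\theta,\bu,\sum_{i\le n}g_i(\bx)\phi_i(\bq))$ in which $\theta$, $\bu$ and the $g_i$ are real trigonometric polynomials with frequencies $|k|\le n$. These spaces are finite-dimensional and invariant under translations in $\bx$. Their union is dense in $\cV$ and in $\cX^s$. We put $\cV_\infty=\cV$, so that one definition covers the system and its Galerkin approximations.

\begin{definition}\label{def:order}
Let $n\in\mathbb N\cup\{\infty\}$, $Z_0\in\cX^s$ and $\bff\in C([0,T];W^{m,2})$. A \emph{solution of order $n$} with data $(Z_0,\bff)$ is a function $Z\in L^\infty(0,T;\cX^s)\cap L^2(0,T;\cV_n)$ such that, for every $\Phi=(\zeta,\bw,\phi)\in\cV_n$ and almost every $t$,
\begin{equation}\label{eq:weak}
(Z(t),\Phi)_m=(Z_0,\Phi)_m+\int_0^t\big[\langle\cF(Z),\Phi\rangle+(\bff,\bw)_m\big]\ds .
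\end{equation}
\end{definition}

For $n<\infty$ this is an ordinary differential equation, and $Z\in C^1([0,T];\cV_n)$. For $n=\infty$, \eqref{eq:Fbound} gives $\partial_tZ\in L^2(0,T;\cV')$, so $Z\in C([0,T];\cX^m)$ by (F2). This continuous representative is bounded in $\cX^s$ at all times, and hence is weakly continuous in $\cX^s$.

We abbreviate the dissipation in the Fokker--Planck equation by
\[
\cE_r(g)=\varepsilon\|\nabx g\|_r^2+\kappa\|\nabq g\|_r^2,
\]
where the first term is omitted if $\varepsilon=0$. Theorem \ref{thm:main} will be deduced from the following statement.

\begin{theorem}\label{thm:aux}
Let $Z_0\in\cX^s$ and $\bff\in C([0,T_0];W^{m,2})$. There is $T\in(0,T_0]$, independent of $\varepsilon$, such that exactly one solution $Z$ of order $\infty$ with these data exists on $[0,T]$. It belongs to $C([0,T];\cX^s)$ and satisfies
\begin{equation}\label{eq:diss}
\int_0^T\big(\|\nabx\bu\|_s^2+\cE_s(g)\big)\dt<\infty .
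\end{equation}
\end{theorem}

\section{Comparing two solutions}

This section contains the only energy estimate in the proof of Theorem \ref{thm:main}. We write $v^{12}=v^1-v^2$ for differences.

\begin{theorem}\label{thm:diff}
Let $Z^1,Z^2$ be solutions of the same order $n\le\infty$, with forces $\bff^1,\bff^2$, and suppose that $\|Z^i\|_s\le K$ on $[0,T]$. Then $\|\bz^{12}\|_m^2$ and $\|g^{12}\|_m^2$ are absolutely continuous, and almost everywhere
\begin{align}
\ddt\|\bz^{12}\|_m^2+\mu^Se^{-\max_\bx\theta^1}\|\nabx\bu^{12}\|_m^2
&\le c_K\big(\|Z^{12}\|_m^2+\|\bff^{12}\|_{m-1}^2\big),\label{eq:D1}\\
\ddt\|g^{12}\|_m^2+\cE_m(g^{12})
&\le c_0\big((1+\|\bu^1\|_s^2)\|g^{12}\|_m^2+\|g^2\|_s^2\|\bu^{12}\|_s^2\big),\label{eq:D2}\\
\Big|\ddt\|Z^{12}\|_m^2\Big|
&\le c_K\big(\|Z^{12}\|_m^2+\|\bff^{12}\|_{m-1}^2+\|\nabx\bu^{12}\|_m^2+\cE_m(g^{12})\big).\label{eq:D3}
\end{align}
The constants do not depend on $n$, $T$ or $\varepsilon$.
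\end{theorem}

\begin{corollary}\label{cor:trans}
Let $Z$ be a solution of order $n$ with $\|Z\|_s\le K$ on $[0,T]$.
\begin{itemize}
\item[(a)] If $n<\infty$, then
\begin{align}
\ddt\|\bz\|_s^2+\mu^Se^{-\max_\bx\theta}\|\nabx\bu\|_s^2&\le c_K\big(K^2+\|\bff\|_m^2\big),\label{eq:A1}\\
\ddt\|g\|_s^2+\cE_s(g)&\le c_0\big(1+\|\bu\|_{s+1}^2\big)\|g\|_s^2 .\label{eq:A2}
\end{align}
\item[(b)] If $n=\infty$ and \eqref{eq:diss} holds, then $Z\in C([0,T];\cX^s)$.
\end{itemize}
\end{corollary}

Theorem \ref{thm:diff} is proved in Sections \ref{sec:fluid} and \ref{sec:FP}, and Corollary \ref{cor:trans} in Section \ref{sec:trans}.

\subsection{Difference estimate for the fluid variables}\label{sec:fluid}
We subtract the two equations \eqref{eq:weak} and test with $(\bz^{12},0)\in\cV_n$, as (F2) permits. This gives
\begin{equation}\label{eq:fluidid}
\begin{aligned}
\frac12\ddt\|\bz^{12}\|_m^2={}&-\big(\bu^1\cdot\nabx\bz^{12}+\bu^{12}\cdot\nabx\bz^2,\bz^{12}\big)_m-(\divx\bu^{12},\theta^{12})_m\\
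&+(\mathbf G+\bff^{12},\bu^{12})_m+\big(e^{-\theta^1}\divx\mathbb S(\nabx\bu^{12}),\bu^{12}\big)_m,
\end{aligned}
\end{equation}
where
\[
\mathbf G=e^{-\theta^1}\divx\mathbb P^{12}+\big(e^{-\theta^1}-e^{-\theta^2}\big)\divx\big(\mathbb S(\nabx\bu^2)+\mathbb P^2\big).
\]
By \eqref{eq:transport} and \eqref{eq:prod}, the first line on the right of \eqref{eq:fluidid} has modulus at most $c_K\|Z^{12}\|_m(\|Z^{12}\|_m+\|\nabx\bu^{12}\|_m)$. Lemma \ref{lem:weight} and the Lipschitz property of the exponential give
\[
\|\mathbb P^{12}\|_m+\|e^{-\theta^1}-e^{-\theta^2}\|_m\le c_K\|Z^{12}\|_m,\qquad
\|e^{-\theta^1}\|_s+\|\mathbb S(\nabx\bu^2)+\mathbb P^2\|_m\le c_K .
\]
Hence $\|\mathbf G\|_{m-1}\le c_K\|Z^{12}\|_m$ by \eqref{eq:prod}, and
\[
|(\mathbf G+\bff^{12},\bu^{12})_m|\le c_K\big(\|Z^{12}\|_m+\|\bff^{12}\|_{m-1}\big)\big(\|\bu^{12}\|_m+\|\nabx\bu^{12}\|_m\big).
\]
Finally, $\divx\mathbb S(\nabx\bu)=\mu^S\Delx\bu+\nu\nabx\divx\bu$ with $\nu=\mu^B+(1-\frac2d)\mu^S\ge0$. We apply \eqref{eq:parts} with $\zeta=e^{-\theta^1}$ and with $(v,w)=(\partial_ju_i^{12},u_i^{12})$ or $(\divx\bu^{12},u_j^{12})$. It shows that the last term of \eqref{eq:fluidid} differs by at most $c_K\|\nabx\bu^{12}\|_m\|\bu^{12}\|_m$ from $-\cD$, where
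\[
\cD=\int_{\tor}e^{-\theta^1}\big(\mu^S|\nabx\Lambda^m\bu^{12}|^2+\nu|\divx\Lambda^m\bu^{12}|^2\big)\dx .
\]
Since $|\theta^1|\lesssim K$, the quantity $\cD$ is comparable to $\|\nabx\bu^{12}\|_m^2$, with constants depending on $K$. Young's inequality now yields
\begin{equation}\label{eq:two1}
\Big|\ddt\|\bz^{12}\|_m^2+2\cD\Big|\le\cD+c_K\big(\|Z^{12}\|_m^2+\|\bff^{12}\|_{m-1}^2\big).
\end{equation}
This implies \eqref{eq:D1}, because $\cD\ge\mu^Se^{-\max_\bx\theta^1}\|\nabx\bu^{12}\|_m^2$.

\subsection{Difference estimate for the polymer density}\label{sec:FP}
Testing instead with $(0,\mathbf 0,g^{12})\in\cV_n$ gives
\begin{align*}
\frac12\ddt\|g^{12}\|_m^2+\cE_m(g^{12})={}&-\big(\bu^1\cdot\nabx g^{12}+g^{12}\divx\bu^1+\bu^{12}\cdot\nabx g^2+g^2\divx\bu^{12},\,g^{12}\big)_m\\
&+\big((\nabx\bu^1)\bq\,g^{12}+(\nabx\bu^{12})\bq\,g^2,\nabq g^{12}\big)_m .
\end{align*}
We use \eqref{eq:transport} for the first of the six terms, and \eqref{eq:prod} with $|\bq|<\sqrt b$ for the others. The modulus of the right-hand side is then
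\[
\lesssim\big(\|\bu^1\|_s\|g^{12}\|_m+\|\bu^{12}\|_s\|g^2\|_s\big)\big(\|g^{12}\|_m+\|\nabq g^{12}\|_m\big).
\]
By Young's inequality,
\begin{equation}\label{eq:two2}
\Big|\ddt\|g^{12}\|_m^2+2\cE_m(g^{12})\Big|\le\cE_m(g^{12})+c_0\big((1+\|\bu^1\|_s^2)\|g^{12}\|_m^2+\|g^2\|_s^2\|\bu^{12}\|_s^2\big).
\end{equation}
This implies \eqref{eq:D2}. Adding \eqref{eq:two1} and \eqref{eq:two2} and using $\|\bu^{12}\|_s^2=\|\bu^{12}\|_m^2+\|\nabx\bu^{12}\|_m^2$ gives \eqref{eq:D3}. Theorem \ref{thm:diff} is proved.\qed

\subsection{Comparing a solution with its translates}\label{sec:trans}
For $h>0$ let $\tau_jv(\bx)=v(\bx+h\mathbf e_j)$, and set
\[
[v]_r^2=\|v\|_r^2+h^{-2}\sum_{j=1}^d\|v-\tau_jv\|_r^2 .
\]
By Parseval's identity, $h^{-2}\sum_j\|v-\tau_jv\|_r^2$ is at most $\|\nabx v\|_r^2$ and converges to it as $h\to0$. Therefore
\begin{equation}\label{eq:quot}
[v]_r\le\|v\|_{r+1},\qquad \lim_{h\to0}[v]_r=\|v\|_{r+1}.
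\end{equation}
The translate $\tau_jZ$ is a solution of order $n$ with force $\tau_j\bff$, and it has the same norms as $Z$. Also, $0$ is a solution of order $n$ with zero force. We apply Theorem \ref{thm:diff} to the $d+1$ pairs
\[
(Z,0),\quad(Z,\tau_1Z),\quad\dots,\quad(Z,\tau_dZ),
\]
and add the results with the weights $1,h^{-2},\dots,h^{-2}$.

(a) From \eqref{eq:D1}, \eqref{eq:D2} and \eqref{eq:quot} we obtain
\begin{align*}
\ddt[\bz]_m^2+\mu^Se^{-\max_\bx\theta}[\nabx\bu]_m^2&\le c_K\big(\|Z\|_s^2+\|\bff\|_m^2\big),\\
\ddt[g]_m^2+\varepsilon[\nabx g]_m^2+\kappa[\nabq g]_m^2&\le c_0\big(1+\|\bu\|_s^2+\|\nabx\bu\|_s^2\big)\|g\|_s^2 .
\end{align*}
Since $Z$ is a $C^1$ curve in a finite-dimensional space, we may let $h\to0$ at each time. This gives \eqref{eq:A1} and \eqref{eq:A2}.

(b) In the same way, \eqref{eq:D3} gives for $t_1<t_2$
\[
\big|[Z(t_2)]_m^2-[Z(t_1)]_m^2\big|\le c_K\int_{t_1}^{t_2}\big(K^2+\|\bff\|_m^2+\|\nabx\bu\|_s^2+\cE_s(g)\big)\dt .
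\]
The integrand is independent of $h$, and it is integrable by \eqref{eq:diss}. Letting $h\to0$, we see that $t\mapsto\|Z(t)\|_s^2$ is continuous. A weakly continuous curve in a Hilbert space with continuous norm is continuous. Corollary \ref{cor:trans} is proved.\qed

\section{Solving the coupled system}\label{sec:coupled}

Sections \ref{sec:apriori}--\ref{sec:unique} prove Theorem \ref{thm:aux}, and Section \ref{sec:back} deduces Theorem \ref{thm:main}.

\subsection{A priori bounds for the Galerkin approximation}\label{sec:apriori}
For $n<\infty$, the Picard--Lindel\"of theorem gives a maximal solution $Z^n$ of order $n$ with data $(Z_0,\bff)$. Its initial value is obtained from $Z_0$ by Fourier truncation in $\bx$ and, for $g_0$, by $\sH$-orthogonal projection in $\bq$. Neither operation increases $\|\cdot\|_s$.

Let $R^2=1+\|\bz_0\|_s^2$. Choose $\beta>0$ such that $\mu^Se^{-\max_\bx\theta}\ge\beta$ whenever $\|\theta\|_s\le R$, and put
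\[
K^2=R^2+\|g_0\|_s^2\exp\big(c_0(1+R^2+R^2/\beta)\big).
\]
Then choose $0<T\le\min\{1,T_0\}$ with $c_K\int_0^T(K^2+\|\bff\|_m^2)\dt<1$. Here $c_0$ and $c_K$ are the constants of Corollary \ref{cor:trans}, so none of these choices depends on $n$ or $\varepsilon$.

Suppose that $\|\bz^n\|_s\le R$ and $\|Z^n\|_s\le K$ on $[0,t]$ for some $t\le T$. This is true for $t=0$. By \eqref{eq:A1},
\begin{equation}\label{eq:B1}
\|\bz^n(t)\|_s^2+\beta\int_0^t\|\nabx\bu^n\|_s^2\ds<R^2 .
\end{equation}
Hence $\int_0^t(1+\|\bu^n\|_{s+1}^2)\ds\le1+R^2+R^2/\beta$, and \eqref{eq:A2} with Gronwall's lemma gives
\begin{equation}\label{eq:B2}
\|g^n(t)\|_s^2+\int_0^t\cE_s(g^n)\ds\le K^2-R^2 .
\end{equation}
So both assumed bounds are strict at time $t$. By continuity, $Z^n$ exists on $[0,T]$ and satisfies \eqref{eq:B1} and \eqref{eq:B2} there.

\subsection{Passage to the limit}
The derivative $\partial_t\bz^n$ is the Fourier truncation of the expression prescribed by \eqref{eq:fluid}. By \eqref{eq:prod} it is bounded in $W^{m-1,2}$, uniformly in $t$ and $n$. Fix $r\in(\frac d2+1,s)$. By interpolation, the functions $\bz^n$ are equicontinuous with values in $W^{r,2}\hookrightarrow C^1(\tor)$, and their values lie in a compact subset of $W^{r,2}$. The Arzel\`a--Ascoli theorem and \eqref{eq:B1}--\eqref{eq:B2} give a subsequence with
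\[
\bz^n\to\bz\ \text{ in }C([0,T];C^1(\tor)),\qquad
Z^n\rightharpoonup Z\ \text{ weakly-$*$ in }L^\infty(0,T;\cX^s)\text{ and weakly in }L^2(0,T;\cV).
\]
The limit satisfies \eqref{eq:diss} by weak lower semicontinuity.

Fix $\Phi\in\cV_k$ with $k<\infty$, let $n\ge k$, and write $(\cdot,\Phi)_m=(\cdot,\Lambda^{2m}\Phi)_0$. Every term in $\langle\cF(Z^n),\Phi\rangle$ then pairs a fixed bounded function with a product of two factors. The first is one of
\[
1,\quad\bu^n,\quad\nabx\bu^n,\quad e^{-\theta^n},\quad e^{(\gamma-1)\theta^n},
\]
and converges uniformly. The second is linear in $Z^n$ and converges weakly in $L^2$ with respect to $M\dq\dx\dt$; here we use $s>2$ and Lemma \ref{lem:weight}. In particular, no compactness in $\bq$ is required. So \eqref{eq:weak} holds for $Z$ and all $\Phi\in\bigcup_{k<\infty}\cV_k$. By density and \eqref{eq:Fbound} it holds for all $\Phi\in\cV$. Thus $Z$ is a solution of order $\infty$, and $Z\in C([0,T];\cX^s)$ by Corollary \ref{cor:trans}(b).

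\subsection{Uniqueness}\label{sec:unique}
Let $Z^1,Z^2$ be solutions of order $\infty$ on $[0,T]$ with the same data, and let $K$ now be a bound for both in $\cX^s$. Choose $\eta>0$ so small that $\eta c_0K^2\le\mu^Se^{-\theta^1}$ on $[0,T]\times\tor$. We add $\eta$ times \eqref{eq:D2} to \eqref{eq:D1}. The term $\eta c_0\|g^2\|_s^2\|\nabx\bu^{12}\|_m^2$ is absorbed by the left-hand side. Hence $y=\|\bz^{12}\|_m^2+\eta\|g^{12}\|_m^2$ satisfies $y'\le c\,y$ for some constant $c$. Since $y(0)=0$, we get $Z^1=Z^2$. This proves Theorem \ref{thm:aux}.\qed

\subsection{Return to the original unknowns}\label{sec:back}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F1), $Z_0=(\log\varrho_0,\bu_0,\psi_0/M)$ belongs to $\cX^s$. Let $Z$ be given by Theorem \ref{thm:aux}. Since $\theta\mapsto e^\theta$ is continuous on $W^{s,2}$, the triple $(e^\theta,\bu,Mg)$ satisfies (a)--(c) of Definition \ref{def:sol}. Conversely, for any triple satisfying (a)--(c), the density ranges in a compact subset of $(0,\infty)$. By (F1), $(\log\varrho,\bu,\psi/M)$ then belongs to $L^\infty(0,T;\cX^s)\cap L^2(0,T;\cV)$. It remains to check that, under (a)--(c), condition (d) is equivalent to \eqref{eq:weak} with $n=\infty$.

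If $\Phi$ contains only the frequencies $\pm k$, then $(\cdot,\Phi)_m=\jb k^{2m}(\cdot,\Phi)_0$. Such $\Phi$, with $\bq$-dependence in $C^1(\overline B)$, span a dense subspace of $\cV$. So \eqref{eq:weak} is equivalent, Fourier coefficient by Fourier coefficient, to the time-integrated form of \eqref{eq:fluid} together with the third identity in (d). Both \eqref{eq:fluid} and \eqref{eq:mass}--\eqref{eq:mom} prescribe time derivatives in $L^2(0,T;W^{m,2})\subset L^2(0,T;C(\tor))$. The chain and product rules therefore apply for each fixed $\bx$, and they turn either pair of equations into the other. Existence and uniqueness now follow from Theorem \ref{thm:aux}.
\end{proof}

The sign of $\psi$ plays no role in Definition \ref{def:sol} or in the proof above. For completeness we show that it is preserved.

\begin{corollary}
If $\psi_0\ge0$ in Theorem \ref{thm:main}, then $\psi\ge0$.
\end{corollary}

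\begin{proof}
As in the last proof, the equation for $g$ also holds with $(\cdot,\cdot)_0$ in place of $(\cdot,\cdot)_m$, for test functions in $W^{1,2}(\tor;\sH)\cap L^2(\tor;\sV)$. We test with $g_-=\min\{g,0\}$; the chain rule in time follows by mollifying $g$ in $t$. This gives
\[
\frac12\ddt\|g_-\|_0^2+\cE_0(g_-)=-\frac12(g_-\divx\bu,g_-)_0+\big((\nabx\bu)\bq\,g_-,\nabq g_-\big)_0 .
\]
Since $\nabx\bu$ is bounded and $g_-(0)=0$, Young's inequality and Gronwall's lemma give $g_-=0$.
\end{proof}

\end{document}
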